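\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{question}[equation]{Question}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\E}{\mathcal{E}}
\newcommand{\wtt}{\mathrm{wtt}}
\newcommand{\ns}{\mathbin{\#}}
\newcommand{\rest}{\mathbin{\upharpoonright}}
\newcommand{\tup}[1]{\langle #1\rangle}

\title{On the Degrees of $\alpha$-Tardy Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cholak, Gerdes and Lange built a $3$-tardy set that no $2$-tardy set
computes, and asked whether the same can be done at higher levels. We show
that it cannot be done at any higher finite level: every very tardy set is
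weak truth-table equivalent to a $3$-tardy set. The separation reappears at
transfinite levels, and we determine exactly where. For a computable ordinal
$\alpha\geq1$, some $(\alpha+1)$-tardy set is computed by no $\alpha$-tardy
set iff $\alpha$ is $2$ or a power of $\omega$. We also show that a c.e.\
degree contains a c.e.\ set that is not automorphic to a complete set iff it
contains a $3$-tardy set.
\end{abstract}

\maketitle

\section{Introduction}

Write $\E$ for the lattice of computably enumerable (c.e.) sets. Post
\cite{Post} looked for a structural property of a noncomputable c.e.\ set
that would force it to be incomplete. Harrington and Soare \cite{HS91} found
such a property $Q$ that is definable in $\E$. It works by slowing down
enumerations: every set satisfying $Q$ is $2$-tardy \cite{HS98}. Some
slowness of this kind is unavoidable, since a c.e.\ set that is not very
tardy is automorphic to a complete set \cite{HS96}. Between these two notions
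lie the $n$-tardy sets, which Cholak, Gerdes and Lange \cite{CGL} showed to
form a strictly increasing hierarchy. We determine how much of this
hierarchy, and of its transfinite continuation, is visible in the Turing
degrees.

Our notation follows \cite{Soare}. Item numbers in \cite{CGL} and
\cite{Cholak} refer to the arXiv versions.

\subsection{Very tardy, \texorpdfstring{$n$}{n}-tardy and
\texorpdfstring{$\alpha$}{alpha}-tardy sets}

An \emph{approximation} $X$ is a uniformly computable sequence of sets
$\{X_s\}$ with $X_0=\emptyset$. It \emph{changes on $x$ at stage $s$} if
$X_s(x)\neq X_{s-1}(x)$. The \emph{standard approximation} with indices
$e_1,\dots,e_n$ is
\[
X_s=(W_{e_1,s}-W_{e_2,s})\cup(W_{e_3,s}-W_{e_4,s})\cup\cdots,
\]
where the last term is $W_{e_n,s}$ if $n$ is odd. Let $\{A_s\}$ be an
enumeration of a c.e.\ set $A$, and let $p$ be a computable function. We call
$X$ a \emph{$p$-witness} for $A$ if
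\begin{equation}\label{E:witness}
\lim_s X_s=\overline{A}\qquad\text{and}\qquad
X_s\cap A_{p(s)}=\emptyset\ \text{ for all }s.
\end{equation}
Thus removing $x$ from $X$ is an advance warning that $x$ may enter $A$. If
$x$ later returns to $X$, the warning was a false alarm.

\begin{definition}[Harrington and Soare; see {\cite[\S1.2]{CGL}}]
\label{D:ntardy}
A c.e.\ set $A$ is \emph{$n$-tardy} if, for every computable $p$, some
standard approximation with $n$ indices is a $p$-witness for $A$. It is
\emph{very tardy} if this holds with $n$ allowed to depend on $p$. Otherwise
it is \emph{almost prompt}.
\end{definition}

\begin{theorem}[Harrington and Soare \cite{HS96}]\label{T:HS}
Every c.e.\ set of prompt (that is, promptly simple) degree is almost prompt;
in particular, very tardy sets are incomplete. Every almost prompt set is
automorphic to a complete set.
\end{theorem}

We continue the definition along Ershov's hierarchy \cite{Ershov}. As usual,
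this requires a choice of notations. Fix any computable well-ordering
$\Gamma$ of limit order type, and code each ordinal below $\omega^\Gamma$ by
its Cantor normal form with exponents from $\Gamma$. Comparison, addition and
the natural (commutative) sum $\ns$ are then computable. All ordinals below
are taken from this system. Every computable ordinal is covered by a suitable
$\Gamma$, and our results hold for every $\Gamma$.

\begin{definition}\label{D:atardy}
Let $\alpha\geq1$. An \emph{$\alpha$-approximation} is an approximation $X$
together with a computable \emph{counter} $o_s(x)\leq\alpha$ that is
nonincreasing in $s$ and drops whenever $X$ changes on $x$. A c.e.\ set $A$
is \emph{$\alpha$-tardy} if some uniformly computable sequence
$(X^e,o^e)_{e\in\omega}$ of $\alpha$-approximations contains a $p$-witness
for $A$ for every computable $p$. We call this a \emph{witnessing sequence}
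for $A$.
\end{definition}

The two definitions agree for finite $\alpha$ (Lemma~\ref{L:robust}). The
$1$-tardy sets are the computable sets, and an $\alpha$-tardy set is
$\beta$-tardy for all $\beta\geq\alpha$.

\subsection{Computing tardy sets}

A set is \emph{coded in} an orbit of $\E$ if some member of the orbit
computes it, and is \emph{codable} if it is coded in the orbit of every
noncomputable c.e.\ set. Harrington and Soare \cite{HS98} proved that the
codable sets are those computed by $2$-tardy sets. Their question whether all
$3$-tardy sets are codable was answered as follows.

\begin{theorem}[Cholak, Gerdes and Lange {\cite[Theorem 2.1]{CGL}}]
\label{T:CGL}
Some $3$-tardy set is computed by no $2$-tardy set.
\end{theorem}

Such a set can be found below any prompt degree; see
\cite[Theorem 3.7]{Cholak}. The higher levels were left open.

\begin{question}[{\cite[Question 6.4]{CGL}, \cite[Question 3.13]{Cholak}}]
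\label{Q:main}
For which $n$ is some $(n+1)$-tardy set computed by no $n$-tardy set?
\end{question}

Our main theorem answers this for all pairs of levels, finite or not, and for
equivalence as well as reducibility. Call an ordinal \emph{critical} if it is
$2$ or a power of $\omega$. So the critical ordinals are
$1,2,\omega,\omega^2,\dots,\omega^\omega,\dots$.

\begin{theorem}\label{T:main}
Let $1\leq\alpha<\beta$.
\begin{enumerate}
\item[(a)] Some $\beta$-tardy set is computed by no $\alpha$-tardy set iff
the interval $[\alpha,\beta)$ contains a critical ordinal.
\item[(b)] Some $\beta$-tardy set is Turing equivalent to no $\alpha$-tardy
set iff the interval $[\alpha,\beta]$ contains a critical ordinal.
\item[(c)] Every very tardy set is weak truth-table equivalent to a $3$-tardy
set.
\end{enumerate}
\end{theorem}

The answer to Question~\ref{Q:main} is therefore $n=1$ and $n=2$ only. The
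next instance of Theorem~\ref{T:CGL} is an $(\omega+1)$-tardy set computed by
no $\omega$-tardy set. We prove the separations in \S\ref{S:sep}, working
below an arbitrary prompt degree, and the collapses in \S\ref{S:collapse}.
The powers of $\omega$ play a similar role in Downey and Greenberg's
hierarchy of totally $\alpha$-c.a.\ degrees \cite{DG}, and our use of normal
forms and natural sums follows theirs.

\subsection{Orbits}

Codability describes level $2$ in terms of orbits. Level $3$ also has such a
description.

\begin{theorem}\label{T:orbits}
The following are equivalent for a c.e.\ degree $\mathbf{d}$.
\begin{enumerate}
\item Some c.e.\ set in $\mathbf{d}$ is not automorphic to a complete set.
\item $\mathbf{d}$ contains a very tardy set.
\item $\mathbf{d}$ contains a $3$-tardy set.
\item $\mathbf{d}$ contains a c.e.\ set whose orbit consists of $3$-tardy
sets.
\end{enumerate}
\end{theorem}

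The implication from (1) to (2) is Theorem~\ref{T:HS}. Cholak
\cite[\S3.1]{Cholak} asked how the degrees in (1) compare with the degrees
below $n$-tardy sets. We prove Theorem~\ref{T:orbits} in
\S\S\ref{S:def}--\ref{S:sat}, using a variant of $Q$ that can be satisfied in
the degree of any $3$-tardy set.

\subsection{Working with approximations}

Enumerations are by finite sets and start from $\emptyset$. If $\{A_s\}$ and
$\{A'_s\}$ enumerate the same set, then $A'_s\subseteq A_{g(s)}$ for some
computable $g$, so the definitions above do not depend on the enumeration. A
\emph{delay} is a nondecreasing computable $p$ with $p(s)>s$. Every
computable function is bounded by a delay, so it suffices to find witnesses
for delays.

It also suffices to meet \eqref{E:witness} for all but finitely many $x$.
Indeed, we may add to a sequence all finite variants of its members, in which
finitely many numbers are never in $X_s$ and finitely many others are in
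$X_s$ for all $s\geq1$.

A sequence $(X^e,o^e)$ of $\alpha$-approximations is \emph{normal} if
$x\notin X^e_s$ for $s\leq\max(e,x)$, and each counter starts at $\alpha$ and
drops only at changes. Any sequence can be normalized. Keep $x$ out of $X^e$
through stage $\max(e,x)$ and copy the old values afterwards. Let the new
counter be $\alpha$ before the first change, and then the value that the old
counter had at the most recent change. Witnesses remain witnesses.

\begin{lemma}\label{L:robust}
Let $\alpha\geq1$.
\begin{enumerate}
\item For finite $\alpha$, Definitions~\ref{D:ntardy} and~\ref{D:atardy}
agree.
\item There is a single normal sequence of $\alpha$-approximations that is a
witnessing sequence for every $\alpha$-tardy set.
\item If $A$ and $B$ are $\alpha$-tardy, so is $A\oplus B$.
\end{enumerate}
\end{lemma}

\begin{proof}
A standard approximation with $n$ indices changes at most $n$ times on each
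number. This gives one direction of (1). For the other direction, and for
(2), let $(X^e,o^e)$ be a normal witnessing sequence for $A$. We record the
changes of $X^e$ in c.e.\ sets and read off a new approximation $\hat X^e$
from their standard enumerations.

For (1), let $W_{g(e,i)}$ be the set of $x$ on which $X^e$ changes at least
$i$ times. Let $\hat X^e$ be the standard approximation with indices
$g(e,1),\dots,g(e,\alpha)$.

For (2), define $\alpha$-approximations $(Y^j,c^j)$, independently of $A$, as
follows. Start with $c^j_0(x)=\alpha$. If $W_{j,s}$ contains a triple
$\tup{x,\xi,i}$ with $\xi<c^j_{s-1}(x)$ and $i<2$, take the lexicographically
least such $(\xi,i)$ and set $c^j_s(x)=\xi$ and $Y^j_s(x)=i$. Otherwise
change nothing. Let $W_{g(e)}$ consist of the triples
$\tup{x,o^e_s(x),X^e_s(x)}$ such that $X^e$ changes on $x$ at stage $s$, and
let $\hat X^e=Y^{g(e)}$.

In both cases $g$ is computable and $\hat X^e$ has the same limit as $X^e$.
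Changes at stage $s$ involve only $e,x<s$. So there is a nondecreasing
computable $h$ such that every change made at stage $s$ is recorded by stage
$h(s)$. Given a delay $p$, let $X^e$ be a witness for $s\mapsto p(h(s+1))$,
and suppose $x\in\hat X^e_t\cap A$. Some change that put $x$ into $X^e$ has
been recorded by stage $t$, while the next change, which exists because
$x\in A$, has not. If that next change occurs at stage $s+1$, then
$x\in X^e_s$ and $h(s+1)>t$. Hence $x\notin A_{p(t)}$, and $\hat X^e$ is a
$p$-witness. This proves (1), and normalizing $(Y^j,c^j)$ proves (2).

For (3), join the members of two witnessing sequences in all possible pairs.
\end{proof}

We assume that $\varphi_{i,s}(t)\!\downarrow$ implies $t<s$ and
$\varphi_i(t)<s$. We write $\ell_i(s)$ for the least $t$ such that
$\varphi_{i,s}(t)\!\uparrow$. Thus $\ell_i$ is nondecreasing, and it is
unbounded iff $\varphi_i$ is total.

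\section{An \texorpdfstring{$(\alpha+1)$}{(alpha+1)}-tardy not computed by any
\texorpdfstring{$\alpha$}{alpha}-tardy}\label{S:sep}

\begin{theorem}\label{T:sep}
Let $D$ be a c.e.\ set of prompt degree.
\begin{enumerate}
\item[(a)] If $\alpha\geq2$ is critical, there is an $(\alpha+1)$-tardy set
$A\leq_{\wtt}D$ that is computed by no $\alpha$-tardy set.
\item[(b)] If $1\leq\alpha<\omega^{\gamma+1}$, there is an
$\omega^{\gamma+1}$-tardy set $A\leq_{\wtt}D$ such that every $\alpha$-tardy
set computing $A$ is high.
\end{enumerate}
\end{theorem}

We prove both parts with one pinball machine. The idea of playing two
witnesses against each other comes from the proof of Theorem~\ref{T:CGL}.
Suppose that $\Phi^B=A$. We send a number $x$ toward $A$ and see whether a
first witness for $B$ issues a warning below the use of $\Phi^B(x)$. If it
does not, putting $x$ into $A$ defeats it. If it does, we call $x$ back.

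In our construction we repeat this threat until the first witness runs out of
false alarms and $B$ has to change. The time this takes is computable, which
defeats a second witness. The number of repetitions is controlled by a
natural sum of ordinals below $\alpha$. No tree of strategies is needed.

\subsection{The machine}

Let $(Y^j,c^j)$ be the sequence from Lemma~\ref{L:robust}(2). Effectively
list all triples $(\Phi_e,B_e,\psi_e)$ consisting of a Turing functional, a
c.e.\ set, and a partial computable function whose domain is an initial
segment of $\omega$. The function $\psi_e$ is used only in part (b).

Using a computable bijection $\omega^4\to\omega$, regard every number as a
\emph{ball} $x=\tup{e,j,k,l}$. The balls with given $e$ and $j$ form
\emph{team $(e,j)$}. Their \emph{track} is the sequence of positions
\[
\text{gate }e+j,\ \dots,\ \text{gate }e,\ \text{checkpoint},\
\text{gate }e-1,\ \dots,\ \text{gate }0,\ \text{exit}.
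\]
Any number of balls may share a position. A ball that is not on its track is
\emph{asleep}, \emph{at home}, \emph{retired}, or in $A$. The last two states
are permanent. All balls begin asleep.

Balls at the exit ask $D$ for permission in the usual way
\cite{AJSS}, \cite[XIII.1]{Soare}. Since $D$ has prompt degree, there is a
computable $r$ with $r(t)\geq t$ such that every infinite $W_n$ has an
element $x$, entering at some stage $t$, with
$D_t\rest x\neq D_{r(t)}\rest x$. Each team enumerates the set of its balls
that have asked for permission. By the Recursion Theorem and the Slowdown
Lemma, we have indices for these sets under which a ball asking at stage $s$
appears at some stage $t\geq s$. We compute $t$ at once, and \emph{permit}
$x$ iff $D_t\rest x\neq D_{r(t)}\rest x$. So if infinitely many balls of one
team ask, one of them is permitted.

At stage $s$ we treat the balls $x=\tup{e,j,k,l}<s$ in increasing order. Each
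makes at most one move, according to its state at the start of the stage.
\begin{enumerate}
\item \emph{Asleep.} Suppose that $\Phi_{e,s}^{B_{e,s}}(x)\!\downarrow=0$
with use $u$, and that $[0,u)-B_{e,s}\subseteq Y^k_s$. In part (b), suppose
also that $\psi_{e,s}(l)\!\downarrow\geq u$. Then $x$ \emph{wakes} and goes
home. We permanently set $N(x)=[0,u)-B_{e,s}$.
\item \emph{At home.} If $N(x)\cap B_{e,s}\neq\emptyset$, then $x$ retires.
Otherwise, if $N(x)\subseteq Y^j_s$, then $x$ starts a \emph{run} by moving
to gate $e+j$. The \emph{weight} of this run is the natural sum of the
ordinals $c^j_s(y)$ for $y\in N(x)$.
\item \emph{At gate $i$}, having arrived at stage $t$. If $x\geq\ell_i(t)$ or
$\ell_i(s)>t$, then $x$ moves to the next position.
\item \emph{At the checkpoint.} If $N(x)\subseteq Y^j_s$, then $x$
\emph{passes} to the next position. Otherwise it returns home.
\item \emph{At the exit.} If no ball of its team is in $A$, then $x$ asks for
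permission, and enters $A$ if permitted. In all other cases it retires.
\end{enumerate}

\subsection{Verification}

At most one ball of each team enters $A$. If $D_s\rest x=D\rest x$, then $x$
cannot enter $A$ after stage $s$. Hence $A\leq_{\wtt}D$. Call a ball
\emph{stuck} at a gate if it eventually stays there forever.

\begin{lemma}\label{L:runs}
Only finitely many balls are stuck at any one gate. The successive runs of a
ball have strictly decreasing weights, so each ball makes finitely many runs.
If $\alpha=2$, each ball makes at most one run.
\end{lemma}

\begin{proof}
If $x$ is stuck at gate $i$ from stage $t$ on, then $x<\ell_i(t)$ and
$\ell_i$ is bounded by $t$. So $x<\lim_s\ell_i(s)<\infty$.

Consider two consecutive runs of a ball $x$ of team $(e,j)$. We have
$N(x)\subseteq Y^j_s$ at the start of each. In between, $x$ was sent home
from the checkpoint. So some $y\in N(x)$ left $Y^j$ and came back. Its
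counter dropped and no counter rose, so the natural sum dropped. If
$\alpha=2$ this cannot happen, since $Y^j$ would change three times on $y$.
\end{proof}

\begin{lemma}
The set $A$ is $(\alpha+1)$-tardy in part (a), and $\omega^{\gamma+1}$-tardy
in part (b).
\end{lemma}

\begin{proof}
For $s\geq1$, let $X^i_s$ consist of the balls whose track omits gate $i$,
together with the balls $x<\ell_i(s)$ that, at the end of stage $s$, are
asleep, at home, retired, or on their track strictly before gate $i$.

Suppose that $\varphi_i$ is total. Only finitely many teams have a track that
omits gate $i$. Disregard the finitely many members of $A$ from these teams,
and the finitely many balls stuck at gates $0,\dots,i$. By
Lemma~\ref{L:runs}, every other ball ends up asleep, at home, retired, stuck
at a gate $i'>i$, or in $A$. In each case
$\lim_sX^i_s(x)=\overline A(x)$. Suppose that such a ball $x$ is in
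$X^i_s\cap A$. Then it arrives at gate $i$ at a stage $t>s$, and
$x<\ell_i(s)\leq\ell_i(t)$. So it leaves at a stage $t'$ with
$\ell_i(t')>t>s$, which gives $t'>\varphi_i(s)$. Hence
$x\notin A_{\varphi_i(s)}$. Thus $X^i$ is a $\varphi_i$-witness for $A$, with
finitely many exceptions.

It remains to supply counters, uniformly and whether or not $\varphi_i$ is
total. A ball leaves $X^i$ only by arriving at gate $i$, which happens at
most once in each run. If $\alpha=2$ in part (a), then $X^i$ changes at most
three times on each ball, and we are done. Otherwise we use the following
rule for all changes after the first.
\begin{itemize}
\item[$(*)$] When $x$ leaves $X^i$ during a run of weight $\rho$, set its
counter to $\rho\ns\rho\ns1$. When it next returns to $X^i$, set its counter
to $\rho\ns\rho$.
\end{itemize}
These values strictly decrease, since $\rho'<\rho$ implies
$\rho'\ns\rho'\ns1<\rho\ns\rho$. Note that a weight of $x$ is a natural sum
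of $|N(x)|$ ordinals strictly below $\alpha$, because $Y^j$ has already
changed on every $y\in N(x)$ when a run starts.

In part (a), $\alpha$ is now an infinite power of $\omega$, so all values in
$(*)$ are below $\alpha$. Start the counter at $\alpha+1$, and lower it to
$\alpha$ at the first change.

In part (b), write $\theta=\omega^\gamma$ and fix $m<\omega$ with
$\alpha\leq\theta\cdot m$. We use one version of $X^i$ for each guess at the
initial segments $\operatorname{dom}\psi_0,\dots,\operatorname{dom}\psi_i$.
These guesses can be listed effectively. All counters start at
$\omega^{\gamma+1}$. Let $x=\tup{e,j,k,l}$. If $e+j<i$, there is just one
change on $x$. If $i<e$, then gate $i$ comes after the checkpoint, so $x$
reaches it at most once and there are at most three changes. For
$e\leq i\leq e+j$ we modify $X^i$ as follows.
\begin{itemize}
\item If the guess says that $\psi_e(l)\!\uparrow$, put $x$ in $X^i_s$ for
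all $s\geq1$.
\item Otherwise keep $x$ out until $\psi_e(l)$ converges, and then follow the
original $X^i$. At the first change lower the counter to
$\theta\cdot(2m\psi_e(l)+2)$, and afterwards use $(*)$.
\end{itemize}
The second clause is legitimate because $|N(x)|\leq\psi_e(l)$, so every
weight of $x$ is at most $\theta\cdot m\psi_e(l)$. If $\psi_e(l)\!\uparrow$,
then $x$ never wakes. So for total $\varphi_i$, the version with the correct
guess is still a $\varphi_i$-witness with finitely many exceptions.
\end{proof}

\begin{lemma}
Let $B$ be $\alpha$-tardy, and in part (b) suppose that $B$ is not high. Then
$A\nleq_TB$.
\end{lemma}

\begin{proof}
Suppose that $\Phi^B=A$. In part (a), choose $e$ with
$(\Phi_e,B_e)=(\Phi,B)$. In part (b), let $u(l)$ be the largest use of
$\Phi^B(\tup{e,j,k,l})$ for $e,j,k\leq l$. A set that computes a function
dominating all computable functions is high \cite{Martin}. Since
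$u\leq_TB$, there is a total computable $\psi$ with $\psi(l)\geq u(l)$ for
infinitely many $l$. Choose $e$ with $(\Phi_e,B_e,\psi_e)=(\Phi,B,\psi)$.
From now on we consider only balls with first coordinate $e$, and write $B_s$
for $B_{e,s}$.

If such a ball $x$ enters $A$, then $N(x)$ meets $B$, since otherwise the
computation $\Phi^B(x)=0$ seen when $x$ woke would be correct. Apart from the
finitely many balls stuck at gates below $e$, every ball that passes the
checkpoint later retires or enters $A$. We can wait to see which. Hence there
is a computable $p$ such that
\[
\text{if $x\in A$ passes the checkpoint at stage $s$, then }
N(x)\cap B_{p(s)}\neq\emptyset.
\]
Let $Y^j$ be a $p$-witness for $B$. A ball of team $(e,j)$ that passes the
checkpoint at stage $s$ has $N(x)\subseteq Y^j_s$, and so
$N(x)\cap B_{p(s)}=\emptyset$. Therefore no ball of team $(e,j)$ enters $A$.

It follows that every ball of this team that reaches the exit asks for
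permission and is refused. So only finitely many reach the exit. Only
finitely many are stuck, as the track is finite. Let $F$ be the finite set of
balls of these two kinds. No ball of the team stays at home forever: either
$N(x)$ meets $B$, or $N(x)\subseteq Y^j_s$ for all large $s$. By
Lemma~\ref{L:runs}, every ball $x\notin F$ of the team that wakes must
therefore retire from home, so $N(x)$ meets $B$. Hence there is a computable
$q$ such that
\[
\text{if $x\notin F$ is in team $(e,j)$ and wakes at stage $s$, then }
N(x)\cap B_{q(s)}\neq\emptyset.
\]

Let $Y^k$ be a $q$-witness for $B$. For each $l$ we have
$\Phi^B(\tup{e,j,k,l})=0$, and $Y^k$ converges to $\overline B$. So in part
(a) all the balls $\tup{e,j,k,l}$ wake, and in part (b) infinitely many do.
Take one of them, $x\notin F$, waking at stage $s$. Then
$N(x)\subseteq Y^k_s$ and $N(x)$ meets $B_{q(s)}$. This contradicts the
choice of $Y^k$.
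\end{proof}

This proves Theorem~\ref{T:sep}.

\section{A \texorpdfstring{$3$}{3}-tardy in the degree of every very tardy}
\label{S:collapse}

Throughout this section, $\theta=\omega^\gamma$ and $\kappa=1+\theta+1$. Thus
$\kappa=3$ if $\gamma=0$, and $\kappa=\theta+1$ otherwise.

\begin{theorem}\label{T:collapse}
\leavevmode
\begin{enumerate}
\item[(a)] Suppose that $A$ is $\beta$-tardy for some
$\beta<\theta\cdot\omega$, or that $\gamma=0$ and $A$ is very tardy. Then $A$
is weak truth-table equivalent to a $\kappa$-tardy set.
\item[(b)] Every $(\theta\cdot\omega)$-tardy set is computed by a
$\kappa$-tardy set.
\end{enumerate}
\end{theorem}

The idea is clearest for $\gamma=0$. We replace $x$ by finitely many copies
$\tup{x,v}$. Here $v$ predicts, for every $e\leq x$, the value of the $e$th
counter at the moment when $x$ enters $A$. Only the copy with the correct
prediction is enumerated. The $e$th approximation may give many warnings
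about $x$, but at most one of them concerns a given copy. If that warning is
a false alarm, the copy will never be enumerated. For general $\gamma$, we
predict only the block of length $\theta$ in which each counter will lie.

\begin{lemma}\label{L:copies}
Let $A$ be c.e., and let $(X^e,o^e)$ be a normal sequence of
$(\theta\cdot\omega)$-approximations. Let $f_s(x)$ be computable and
nondecreasing in $s$, with finite limit $f(x)$. Suppose that for every delay
$p$ there is a $p$-witness $X^e$ for $A$ such that
\begin{equation}\label{E:ready}
\text{for almost all $x\notin A$ there is an $s$ with }
o^e_s(x)<\theta\cdot f(x).
\end{equation}
Then there is a $\kappa$-tardy set $B\leq_{\wtt}A$ such that
\[
x\in A\iff\tup{x,v}\in B\text{ for some }v\in\{0,\dots,f(x)\}^{x+1}.
\]
\end{lemma}

\begin{proof}
Identify $\omega$ with the set of pairs $\tup{x,v}$, where
$v\in\omega^{x+1}$. Let $b^e_s(x)$ be the largest $b\leq f_s(x)$ with
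$\theta\cdot b\leq o^e_s(x)$. If $x$ enters $A$ at stage $s$, enumerate
\[
\tup{x,(b^0_s(x),\dots,b^x_s(x))}
\]
into $B$ at stage $s$. Then $B\leq_{\wtt}A$, and the stated equivalence
holds. We must show that $B$ is $\kappa$-tardy.

Say that $x$ is \emph{$e$-ready} at stage $s$ if
$o^e_s(x)<\theta\cdot f_s(x)$. Once $x$ is $e$-ready it remains so, and from
then on
\[
o^e_s(x)=\theta\cdot b^e_s(x)+\rho^e_s(x)\qquad\text{with }
\rho^e_s(x)<\theta.
\]
From then on $b^e_s(x)$ is also nonincreasing, and by normality it drops only
when $X^e$ changes on $x$.

We define a $\kappa$-approximation $Z^e$, uniformly in $e$. All counters
start at $\kappa$. Let $y=\tup{x,v}$ and $s\geq1$. If $x<e$, put $y$ in
$Z^e_s$ with counter $0$. If $x\geq e$, use the first line of the following
table that applies.
\[
\begin{array}{clcc}
 &\text{Condition}&Z^e_s(y)&\text{Counter}\\[2pt]\hline
1&y\in B_s&\text{unchanged}&\text{unchanged}\\
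2&x\in A_s&1&0\\
3&x\text{ is not $e$-ready}&0&\kappa\\
4&b^e_s(x)>v(e)&1&1+\theta\\
5&b^e_s(x)=v(e)&X^e_s(x)&1+\rho^e_s(x)\\
6&b^e_s(x)<v(e)&1&0
\end{array}
\]
As $s$ grows, $y$ goes through some of the lines 3, 4, 5, 6 in this order,
and may then settle in line 1 or line 2. We have
$\kappa>1+\theta>1+\rho>0$ for all $\rho<\theta$. Within line 5,
$\rho^e_s(x)$ is nonincreasing and drops at each change. So $Z^e$ is a
$\kappa$-approximation.

Let $p$ be a delay, and let $X^e$ be a $p$-witness for $A$ satisfying
\eqref{E:ready}. Choose $d\geq e$ so that every $x\geq d$ outside $A$ is
eventually $e$-ready. We check \eqref{E:witness} for $Z^e$ and $B$ at each
$y=\tup{x,v}$ with $x\geq d$.

Suppose that $y\notin B$. If $x\in A$, then $y$ settles in line 2. If
$x\notin A$, then $y$ settles in line 4, 5 or 6, and $\lim_sX^e_s(x)=1$.
Either way, $\lim_sZ^e_s(y)=1$.

Suppose that $y$ enters $B$ at stage $t$. Then $x$ enters $A$ at stage $t$
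and $b^e_t(x)=v(e)$. Let $s<t$ and $y\in Z^e_s$. Then $x$ is $e$-ready at
stage $s$ and $b^e_s(x)\geq v(e)$, so line 4 or line 5 applies. In line 5 we
have $x\in X^e_s$. In line 4, $X^e$ changes on $x$ at some stage in $(s,t]$.
In both cases $x\in X^e_{s'}$ for some $s'\geq s$. Hence
$t>p(s')\geq p(s)$, that is, $y\notin B_{p(s)}$. Since $p(t-1)\geq t$, this
also shows that $y\notin Z^e_{t-1}$. By line 1, $y\notin Z^e_s$ for all
$s\geq t$.

Finally, let $Z^{e,d}$ be $Z^e$, altered so that every $\tup{x,v}$ with $x<d$
belongs to it from stage $1$ on. At most $d$ such pairs lie in $B$. So
$Z^{e,d}$ is a $p$-witness for $B$ with finitely many exceptions. The
$\kappa$-approximations $Z^{e,d}$ are uniformly computable in $e$ and $d$, so
$B$ is $\kappa$-tardy.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:collapse}]
(a) Take a witnessing sequence of $\beta$-approximations for $A$. In the very
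tardy case, take instead all standard approximations, where one with $n$
indices has a counter starting at $n$. Regard these as
$(\theta\cdot\omega)$-approximations and normalize. For each $e$ there is a
finite $m$ such that $o^e_s(x)<\theta\cdot m$ once $X^e$ has changed on $x$.
So Lemma~\ref{L:copies} applies with $f_s(x)=x$, and gives
$B\equiv_{\wtt}A$.

(b) Harrington and Soare \cite{HS98} showed that there is a maximal $2$-tardy
set $H$. Let $f_s$ list $\overline{H_s}$ in increasing order. Then $f_s(x)$
is nondecreasing in $s$. The limit $f\leq_TH$ lists the complement of a
maximal set, so it dominates every computable function \cite[XI.1]{Soare}.

Take a normal witnessing sequence for $A$, and let $X^e$ be any witness in
it. For each $x$ there is a first $s$ with $x\in A_s\cup X^e_s$. If
$x\in X^e_s$, let $g(x)$ be the least $m<\omega$ with
$o^e_s(x)<\theta\cdot m$. Otherwise let $g(x)=0$. Since $g$ is computable,
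$f$ dominates it, and \eqref{E:ready} holds. Lemma~\ref{L:copies} gives a
$\kappa$-tardy $B$ with $A\leq_TB\oplus H$. The set $B\oplus H$ is
$\kappa$-tardy by Lemma~\ref{L:robust}(3).
\end{proof}

By Theorem~\ref{T:sep}(b), the use of a high set in part (b) cannot be
avoided.

\begin{proof}[Proof of Theorem~\ref{T:main}]
Part (c) is contained in Theorem~\ref{T:collapse}(a).

Suppose that $[\alpha,\beta)$ contains a critical ordinal $\delta$. Some
$(\delta+1)$-tardy set is computed by no $\delta$-tardy set. For $\delta=1$,
take a noncomputable $2$-tardy set such as $H$; for $\delta\geq2$, use
Theorem~\ref{T:sep}(a). This set is $\beta$-tardy, and no $\alpha$-tardy set
computes it. So (a) and (b) hold in this case.

Now suppose that $[\alpha,\beta)$ contains no critical ordinal. Then
$\alpha\geq3$, and $\theta<\alpha<\beta\leq\theta\cdot\omega$ for some
$\theta=\omega^\gamma$. So $\kappa\leq\alpha$, and
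Theorem~\ref{T:collapse}(b) gives (a). If $\beta<\theta\cdot\omega$, then
$\beta$ is not critical, and Theorem~\ref{T:collapse}(a) gives (b). If
$\beta=\theta\cdot\omega$, then $\beta$ is critical. Apply
Theorem~\ref{T:sep}(b) to a low set $D$ of prompt degree
\cite[Chapter XIII]{Soare}. The resulting $\beta$-tardy set is low, so its
degree contains no $\alpha$-tardy set.
\end{proof}

\section{Definability and \texorpdfstring{$3$}{3}-tardies}\label{S:def}

The property $Q$ requires $A$ to be a major subset, and hence high. To reach
every degree containing a $3$-tardy set, we weaken this requirement and allow
for false alarms. The game in clause (ii) below, and the method of the next
proof, are adapted from those for $Q$ in \cite{HS91,HS98} and for $Q_n$ in
\cite[\S3]{CGL}. Set variables now range over c.e.\ sets, and $S\sqsubset C$
means that $S\subseteq C$ and $C-S$ is c.e.

\begin{definition}\label{D:R}
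The property $R_3(A)$ holds if there is a $C\supseteq A$ such that
\begin{enumerate}
\item[(i)] $A\cap Z$ is computable for every computable $Z\subseteq C$, and
\item[(ii)] for every $B$ there is a $D\subseteq C$ such that, for every
$S\sqsubset C$ with $D\cap S\subseteq A\cup B$, there are
$T\supseteq\overline C$ and $Y\subseteq\overline A$ with
\begin{equation}\label{E:then}
A\cap S\cap T\subseteq B\qquad\text{and}\qquad
D\cap S\cap T\subseteq A\cup Y.
\end{equation}
\end{enumerate}
The property $R_2(A)$ is the same, except that $Y$ must be empty.
\end{definition}

The computable sets are the complemented elements of $\E$, so both properties
are first-order definable in $\E$.

\begin{theorem}\label{T:Rtardy}
Let $n\in\{2,3\}$. If $R_n(A)$ holds, then $A$ is $n$-tardy.
\end{theorem}

We use $\Pi^0_2$ guessing in the following standard form. It lets a
construction use guesses about $\Pi^0_2$ properties of the sets that it
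builds.

\begin{lemma}\label{L:guess}
Let $P(a,v)$ be $\Pi^0_2$. There is a $v$ such that, for all $a$, the set
$V_a=\{x:\tup{a,x}\in W_v\}$ is $\omega$ if $P(a,v)$ holds and is finite
otherwise.
\end{lemma}

\begin{proof}
Write $P(a,v)$ as $\forall z\,\exists t\,P_0(a,v,z,t)$ with $P_0$ computable.
Let
\[
W_{h(v)}=\{\tup{a,x}:(\forall z\leq x)(\exists t)\,P_0(a,v,z,t)\},
\]
and take $v$ with $W_v=W_{h(v)}$ by the Recursion Theorem.
\end{proof}

At each stage only finitely many $V_a$ are nonempty, and we can tell which.
Recall that $V\backslash C=\bigcup_s(V_s-C_s)$ is the set of numbers that
appear in $V$ while they are not yet in $C$. If $V\supseteq\overline C$, then
$V\backslash C$ is a computable superset of $\overline C$.

\begin{proof}[Proof of Theorem~\ref{T:Rtardy}]
Let $C$ witness $R_n(A)$, and fix a delay $p$. Let $a$ range over codes for
triples of indices, and write $(D_a,T_a,Y_a)$ for the corresponding sets with
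their standard enumerations. If $n=2$, take $Y_a=\emptyset$ instead.

Given a uniformly c.e.\ sequence $(V_a)$, put
$U_a=(V_a\cap T_a)\backslash C$. When $x$ enters $C$, we know the finite set
of all $a$ with $x\in U_a$. If this set is nonempty, put $x$ into $S_a$ for
its least element $a$. Let
\[
B=\{x:(\exists a)(\exists t)\,[x\in S_a\cap D_{a,t}\ \wedge\
x\notin A_{p(t)}]\}.
\]
Call $a$ \emph{good} if
\[
T_a\supseteq\overline C,\qquad Y_a\subseteq\overline A,\qquad
A\cap S_a\subseteq B,\qquad D_a\subseteq C,\qquad
D_a\cap S_a\subseteq A\cup Y_a.
\]
This is $\Pi^0_2$ in $a$ and an index for $(V_a)$. By Lemma~\ref{L:guess}, we
may assume that $V_a=\omega$ for good $a$ and that $V_a$ is finite for all
other $a$.

We claim that some $a$ is good. Let $D=W_d$ be the response to $B$ in
Definition~\ref{D:R}(ii). Let $S$ be the union of those $S_a$ for which the
first index in $a$ is $d$. Membership in $S$ is decided on entry into $C$, so
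$S\sqsubset C$. By the definition of $B$, we have $D\cap S\subseteq A\cup B$.
So there are $T$ and $Y$ as in (ii). Let $a$ consist of $d$ and indices for
$T$ and $Y$. Then $S_a\subseteq S\cap T$, and $a$ is good by \eqref{E:then}.

Now let $a$ be the least good code, and put
\[
U=U_a-\Bigl(C\cap\bigcup_{b<a}U_b\Bigr).
\]
The set removed is finite. So $U$ is computable, $U\supseteq\overline C$, and
$U\cap C=S_a$. By (i), the set $\overline U-A$ is computable. Let
$Y=(\overline U-A)\cup Y_a$, a c.e.\ set disjoint from $A$. Fix indices for
$U$ and $Y$, and let $X$ be the standard approximation to $(U-D_a)\cup Y$
given by these and the index of $D_a$.

If $x\notin A$, then $x\in(U-D_a)\cup Y$, because
$U\cap D_a=S_a\cap D_a\subseteq A\cup Y_a$. If $x\in A-U$, then $x$ is never
in $X_s$. If $x\in A\cap U$, then $x\in S_a\cap B$, so
$x\in D_{a,t}-A_{p(t)}$ for some $t$. In this case $x\in X_s$ implies $s<t$,
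and hence $x\notin A_{p(s)}$. Thus $X$ is a $p$-witness for $A$. As $p$ was
arbitrary, $A$ is $3$-tardy.

If $n=2$, then $Y\cap U=\emptyset$. Modify every standard approximation with
three indices by ignoring any number that enters the third set after entering
the first. This gives a uniformly computable sequence of $2$-approximations
and leaves $X$ unchanged. So $A$ is $2$-tardy.
\end{proof}

\section{Satisfying \texorpdfstring{$R_n$}{Rn} in a given degree}\label{S:sat}

\begin{theorem}\label{T:Rsat}
Let $n\in\{2,3\}$. For every $n$-tardy set $G$ there is a c.e.\ set
$A\equiv_{\wtt}G$ satisfying $R_n(A)$.
\end{theorem}

We first build $A$ and $C$ so that warnings about $A$ can be given inside
$C$. We then use these warnings to win the game in
Definition~\ref{D:R}(ii). The second step follows the strategy of
\cite{HS98} and \cite[\S4.2]{CGL}.

\subsection{Building \texorpdfstring{$A$}{A} and \texorpdfstring{$C$}{C}}

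\begin{lemma}\label{L:AC}
Let $n\in\{2,3\}$, and let $G$ be $n$-tardy. There are c.e.\ sets
$A\subseteq C$ satisfying Definition~\ref{D:R}(i), with $A\equiv_{\wtt}G$,
and uniformly enumerated sets $E_e$ with $E_{e,s}\subseteq C_s$, such that
the following holds. For every computable $p$ there are $e$ and c.e.\ sets
$T\supseteq\overline C$ and $Y\subseteq\overline A$, with $Y=\emptyset$ if
$n=2$, such that
\begin{enumerate}
\item[(a)] $T\cap E_e\subseteq A\cup Y$, and
\item[(b)] every $y\in T\cap A$ lies in $E_{e,s}-A_{p(s)}$ for some $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Enumerate $G$ so that $G_s\subseteq[0,s)$, and let $(X^e)$ be a normal
witnessing sequence of $n$-approximations for $G$. Since each $X^e$
converges, the statement $\lim_sX^e_s=\overline G$ is $\Pi^0_2$. Take
uniformly c.e.\ sets $K_e$ such that $K_e=\omega$ if it holds and $K_e$ is
finite otherwise.

Identify $\omega$ with $\omega\times\omega$. Each $x$ will have a
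\emph{marker} of the form $\tup{x,m}$. A number enters $C$ exactly when it is
appointed as a marker. At stage $s\geq1$, first appoint $\tup{s-1,0}$ as the
marker of $s-1$. Then do the following for each $x<s$.
\begin{enumerate}
\item Suppose that $x\notin G_s$. An index $i<x$ \emph{acts on $x$} if it has
not done so before, $x<\ell_i(s)$, and
\[
x\in X^e_s\quad\text{for every $e<i$ such that }x\in K_{e,s}.
\]
If at least one index acts, replace the marker $\tup{x,m}$ by $\tup{x,m+1}$.
\item If $x$ enters $G$ at stage $s$, put its marker into $A$.
\item For each $e$ such that $X^e$ changes on $x$ for the second time at
stage $s$, put the current marker of $x$ into $E_e$.
\end{enumerate}
The marker of $x$ moves at most $x$ times, and $A$ consists of the final
markers of the members of $G$. Hence $A\equiv_{\wtt}G$.

If $\varphi_i$ is partial, then $i$ acts on only finitely many $x$. Suppose
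that $\varphi_i$ is total. Let $x\notin G$ be larger than $i$ and outside all
the finite sets $K_e$ with $e<i$. Then the displayed condition holds for all
large $s$, so $i$ acts on $x$. Thus, for almost all $x$, either $i$ acts on
$x$ or $x$ enters $G$, after which nothing acts on it. It follows that, for
every $i$, the set of $x$ on which $i$ acts is computable.

We verify Definition~\ref{D:R}(i). Let $Z\subseteq C$ be computable. Choose a
total $\varphi_i$ such that
\[
Z\cap\{\tup{x,m}:m\leq x\}\subseteq C_{\varphi_i(x)}\qquad\text{for all }x.
\]
For almost all $x$, we can wait until $x$ enters $G$ or $i$ acts on $x$. In
the first case we know which $\tup{x,m}$ is in $A$. In the second case the
final marker of $x$ enters $C$ after stage $\varphi_i(x)$, so it is not in
$Z$. Hence $A\cap Z$ is computable.

Now let $p$ be computable, and let $X^e$ be a witness for $G$ with respect to
$s\mapsto p(s+1)$. Then $K_e=\omega$. There is a computable $g$ with $g(x)>x$
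such that, by stage $g(x)$, the number $x$ has entered $K_e$ and every
$i\leq e$ that ever acts on $x$ has done so. Therefore
\begin{equation}\label{E:moves}
\text{if the marker of $x$ moves at a stage $s>g(x)$, then }x\in X^e_s.
\end{equation}
Let
\begin{align*}
T&=\{\tup{x,m}:\tup{x,m}\notin C_{g(x)}\},\\
Y&=\{\tup{x,m}:X^e\text{ changes three times on }x\}.
\end{align*}
Clearly $T\supseteq\overline C$, and $Y=\emptyset$ if $n=2$. If $X^e$ changes
three times on $x$, then $x\notin G$. So $Y\subseteq\overline A$.

For (a), let $y=\tup{x,m}\in(T\cap E_e)-Y$. Then $X^e$ changes exactly twice
on $x$, so $x\in G$. At the end of the stage $s$ of the second change, $y$ is
the marker of $x$. Since $y\in T\cap C_s$, we have $s>g(x)$. By
\eqref{E:moves} the marker never moves again, so $y\in A$.

For (b), let $y=\tup{x,m}\in T\cap A$. Then $y$ is the final marker of $x$,
and it was appointed by a move at some stage $t>g(x)$. By \eqref{E:moves},
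$x\in X^e_t$. Since $x\in G$ and $n\leq3$, the approximation $X^e$ changes
exactly twice on $x$, the second time at a stage $s>t$. So $y\in E_{e,s}$.
Finally $x\in X^e_{s-1}$ gives $x\notin G_{p(s)}$, and hence
$y\notin A_{p(s)}$.
\end{proof}

\subsection{Verifying satisfaction}

Fix $A$, $C$ and $(E_e)$ from Lemma~\ref{L:AC}, and let $B$ be any c.e.\ set.
We build the response $D$ required by Definition~\ref{D:R}(ii).

List all pairs $(S_j,S'_j)$ of c.e.\ sets. Also list all triples
$(e(k),T_k,Y_k)$ consisting of a number and two c.e.\ sets, with
$Y_k=\emptyset$ if $n=2$. Given uniformly c.e.\ sets $V_j$ and $V_{j,k}$, let
\[
U_{j,k}=(V_j\cap V_{j,k}\cap T_k)\backslash C.
\]
When $y$ enters $C$, we know the finitely many pairs $(j,k)$ with
$y\in U_{j,k}$. We then \emph{search} through their first coordinates $j$ in
increasing order. At $j$, wait for $y$ to appear in $S_j\cup S'_j$. If it is
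then in $S_j$, stop and \emph{assign} $y$ to $(j,k)$, where $k$ is least with
$y\in U_{j,k}$. Otherwise go on to the next $j$. A number whose search waits
forever, or runs out of candidates, is not assigned. Put
\[
D=\{y:\text{$y$ is assigned to some $(j,k)$ and }y\in E_{e(k)}\}\subseteq C.
\]

Call $j$ \emph{good} if $C$ is the disjoint union of $S_j$ and $S'_j$, and
$D\cap S_j\subseteq A\cup B$. Call $(j,k)$ \emph{good} if
\[
T_k\supseteq\overline C,\qquad Y_k\subseteq\overline A,\qquad
T_k\cap E_{e(k)}\subseteq A\cup Y_k,
\]
and every member of $A$ assigned to $(j,k)$ is in $B$. These conditions are
$\Pi^0_2$. By Lemma~\ref{L:guess}, we may assume that each $V_j$ and each
$V_{j,k}$ is $\omega$ if its subscript is good, and is finite otherwise.

\begin{lemma}\label{L:goodpair}
If $j$ is good, then $(j,k)$ is good for some $k$.
\end{lemma}

\begin{proof}
The search for $y$ can wait forever at $i$ only if $i$ is not good, and then
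$y$ lies in the finite set $V_i$. So only finitely many searches wait forever
at some $i\leq j$. Hence, given $y\in C$, we can decide whether $y$ is
assigned to a pair with first coordinate $j$, and if so find that pair. If
$y$ is assigned to $(j,k)$ and $y\in E_{e(k)}$, then
$y\in D\cap S_j\subseteq A\cup B$. Since $E_{e(k),s}\subseteq C_s$ and $C_s$
is finite, there is a computable $p$ such that, for all $k$, $y$ and $s$,
\[
\text{if $y$ is assigned to $(j,k)$ and $y\in E_{e(k),s}$, then }
y\in A_{p(s)}\cup B_{p(s)}.
\]
Choose $k$ so that $(e(k),T_k,Y_k)$ satisfies Lemma~\ref{L:AC} for this $p$.
If $y\in A$ is assigned to $(j,k)$, then $y\in T_k$. So
$y\in E_{e(k),s}-A_{p(s)}$ for some $s$, and therefore $y\in B$. The other
conditions for $(j,k)$ to be good are given by Lemma~\ref{L:AC}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Rsat}]
Let $S\sqsubset C$ satisfy $D\cap S\subseteq A\cup B$. Then $S=S_j$ for some
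good $j$. Let $J$ be the set of good $i\leq j$. For $i\in J$, let $k_i$ be
least such that $(i,k_i)$ is good; it exists by Lemma~\ref{L:goodpair}. Let
$F$ be the union of the sets $V_i$ for $i<j$ not in $J$, and of the sets
$V_{i,k}$ for $i\in J$ and $k<k_i$. Then $F$ is finite. Put
\[
T=\Bigl(\bigcap_{i\in J}U_{i,k_i}\Bigr)-(F\cap C),\qquad
Y=\bigcup_{i\in J}Y_{k_i}.
\]
These sets are c.e., $T\supseteq\overline C$, and $Y\subseteq\overline A$. If
$n=2$, then $Y=\emptyset$.

Let $y\in S\cap T$. Then $y\in C-F$, so the candidates $i\leq j$ in the
search for $y$ are exactly the members of $J$. The search does not wait
forever at any of them, and it stops at $j$ at the latest. Since $y\notin F$,
it assigns $y$ to $(i,k_i)$ for some $i\in J$. This pair is good. So if
$y\in A$, then $y\in B$. If $y\in D$, then
$y\in T_{k_i}\cap E_{e(k_i)}\subseteq A\cup Y$. This proves \eqref{E:then},
and so $R_n(A)$ holds.
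\end{proof}

\subsection{Consequences for orbits}

By Theorems~\ref{T:Rtardy} and~\ref{T:Rsat}, for $n\in\{2,3\}$ the degrees of
the $n$-tardy sets are exactly the degrees of the sets with the definable
property $R_n$.

\begin{proof}[Proof of Theorem~\ref{T:orbits}]
Theorem~\ref{T:HS} gives (1)$\Rightarrow$(2) and (4)$\Rightarrow$(1).
Theorem~\ref{T:main}(c) gives (2)$\Rightarrow$(3). If (3) holds, then
$\mathbf d$ contains a set satisfying $R_3$, by Theorem~\ref{T:Rsat}. Every
set in its orbit satisfies $R_3$, and so is $3$-tardy by
Theorem~\ref{T:Rtardy}. This gives (4).
\end{proof}

\begin{corollary}\label{C:orbits}
\leavevmode
\begin{enumerate}
\item A set is coded in some orbit that contains no complete set iff it is
computed by a $3$-tardy set.
\item Below every prompt degree there is a c.e.\ set that is computed by no
$2$-tardy set and whose orbit consists of $3$-tardy sets.
\item The class of degrees in Theorem~\ref{T:orbits} is closed under join,
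but is not closed downward in the c.e.\ degrees.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) is immediate from Theorem~\ref{T:orbits}. For (2), apply that
theorem to the degree of the set from Theorem~\ref{T:sep}(a) with $\alpha=2$.
Closure under join follows from Lemma~\ref{L:robust}(3). By
Theorem~\ref{T:main} with $\alpha=3$ and $\beta=\omega$, some $\omega$-tardy
set is computed by a $3$-tardy set but is Turing equivalent to none.
\end{proof}

In the arXiv version of \cite{CGL}, the property $Q_3(A)$ implies that $A$ is
half of a splitting of a $2$-tardy set, which then computes $A$. So the set
in Corollary~\ref{C:orbits}(2) is $3$-tardy, is not automorphic to a complete
set, and fails $Q_3$. This answers \cite[Question 6.1]{CGL}, as posed there,
in the negative. Cholak \cite[Question 3.12]{Cholak} asked whether the
particular set built for Theorem~\ref{T:CGL} is automorphic to a complete
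set. We do not decide this, but by Theorem~\ref{T:Rsat} some $3$-tardy set of
the same weak truth-table degree is not.

\section{Open Questions}

Corollary~\ref{C:orbits}(2) gives an orbit of $3$-tardy sets with at least
one member that is not codable.

\begin{question}
Is there an orbit of $3$-tardy sets none of whose members is codable?
\end{question}

By Theorems~\ref{T:HS} and~\ref{T:main}, some $\omega$-tardy sets have the
property that every c.e.\ set of their degree is automorphic to a complete
set. So a definable description of the infinite levels would have to look
quite different from $R_3$.

\begin{question}
For infinite $\alpha$, are the degrees of the $\alpha$-tardy sets the degrees
of some class of c.e.\ sets that is closed under automorphisms of $\E$?
\end{question}

\end{document}
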